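\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tQ}{\widetilde Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The regular set for parabolic almost minimizers]{Optimal regularity and characterization of the regular free boundary for almost minimizers of the parabolic Signorini problem}
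\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the regular free boundaries of even almost minimizers of the parabolic Signorini problem with zero thin obstacle. For gauges $Cr^\alpha$, $0<\alpha<2$, they are locally exactly the graphs of class $H^{1+\alpha/2,\,1/2+\alpha/4}$. Only local almost minimality is assumed. This improves a theorem of Jeon and Petrosyan, which also requires a Gaussian weighted almost minimality and gives a H\"older continuous spatial normal with a small exponent. The exponent $\alpha/2$ is optimal under their hypotheses as well. We also characterize the regular free boundaries for an arbitrary gauge, and find the sharp Dini condition for $C^1$ regularity in space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Solutions of the parabolic Signorini problem}
Let $n\ge2$, $Q_1=B_1\times(-1,0]$ and $Q_1'=Q_1\cap\{x_n=0\}$. We write $x=(x',x_n)$ and $x'=(y,s)$, with $y\in\R^{n-2}$ and $s=x_{n-1}$. A function $u$ that is even in $x_n$ solves the \emph{parabolic Signorini problem} with zero thin obstacle if
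\[
\pa_tu-\Delta u=0\ \text{ in }Q_1\setminus Q_1',\qquad u\ge0,\quad \pa_n^+u\le0,\quad u\,\pa_n^+u=0\ \text{ on }Q_1'.
\]
Its \emph{coincidence set} is $\Lambda(u)=\{u=0\}\cap Q_1'$, and its \emph{free boundary} $\Gamma(u)$ is the boundary of $\Lambda(u)$ in $Q_1'$. The regular points of $\Gamma(u)$ are those where $u$ resembles, up to a rotation and a factor,
\[
h(x)=\Re(s+i|x_n|)^{3/2}.
\]

Danielli, Garofalo, Petrosyan and To \cite{DGPT17} proved that the regular set is locally a graph $s=g(y,t)$ with $\D g$ H\"older continuous. It is in fact smooth \cite{PZ19,BSZ17}. Shi \cite{Shi20} gave an approach through an epiperimetric inequality. For Sobolev coefficients and $L^p$ right-hand sides, Arya and Shi \cite{AS24} obtained $g\in H^{1,1/2}$ with $\D g$ H\"older continuous for some exponent. See \cite{TL23} for the heat operator with a Sobolev right-hand side.

\subsection{Almost minimizers}
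Almost minimizers in the sense of Anzellotti \cite{Anz83} were studied for the thin obstacle problem by Jeon and Petrosyan, first in the elliptic case \cite{JP21} and then in the parabolic case \cite{JP23,JP24}. A \emph{gauge} is a nondecreasing function $\eta:(0,\infty)\to[0,\infty)$ with $\eta(0+)=0$. The remaining notation is collected in Subsection~\ref{sub:not}.

\begin{definition}[\cite{JP23}]\label{def:am}
A function $u\in W^{1,1}_2(Q_1)$ with $u\ge0$ on $Q_1'$ is an \emph{almost minimizer} with gauge $\eta$ if
\begin{equation}\label{eq:am}
\int_{Q_r(z_0)}\big[(1-\eta(r))|\D u|^2+2\pa_tu\,(u-v)\big]\le(1+\eta(r))\int_{Q_r(z_0)}|\D v|^2
\end{equation}
whenever $Q_r(z_0)\Subset Q_1$, $v-u\in L^2(t_0-r^2,t_0;W^{1,2}_0(B_r(x_0)))$ and $v\ge0$ on $Q_r'(z_0)$. The same definition is used in any relatively open subset of $\{t\le0\}$.
\end{definition}

The main theorem of \cite{JP24}, Theorem~7.8 there, concerns even almost minimizers with $\eta(r)=r^\alpha$, $0<\alpha<1$. It has a second hypothesis. The function must be defined in the whole strip $\R^n\times(-1,0]$, and must satisfy a Gaussian weighted inequality at each point of $Q_1'$ and on arbitrarily thin time slabs; see \eqref{eq:weighted}. This is what yields the Weiss and Almgren formulas of that paper. The conclusion is that, near a point of frequency $3/2$, the free boundary is a graph with $\D g\in H^{\gamma,\gamma/2}$ for some $\gamma(n,\alpha)>0$.

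We work with Definition~\ref{def:am} alone. Let $\|u\|_{z,r}$ be the root mean square of $u$ on $Q_r(z)$. We define the \emph{regular set} by
\[
\cR(u)=\Big\{z\in\Gamma(u):\ \liminf_{r\to0}\frac{\log\|u\|_{z,r}}{\log r}<2\Big\}.
\]
At a regular point in the sense of \cite{JP24}, the $3/2$-homogeneous blowup is a positive multiple of a rotation of $h$ \cite[Proposition~7.5]{JP24}. All such points therefore belong to $\cR(u)$.

\subsection{Main results}
Our first theorem removes the weighted hypothesis, extends the range of $\alpha$, and gives the exact regularity in space and in time.

\begin{maintheorem}[Regularity of the regular set]\label{thm:power}
Let $0<\alpha<2$, let $u$ be an even almost minimizer with gauge $Cr^\alpha$, and let $z_0\in\cR(u)$. After a rotation in $\R^{n-1}$, in a neighborhood of $z_0$ we have $\Gamma(u)=\cR(u)$ and
\[
\Lambda(u)=\{x_n=0,\ s\le g(y,t)\},\qquad g\in H^{1+\alpha/2,\,1/2+\alpha/4}.
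\]
That is, $\D g\in H^{\alpha/2,\alpha/4}$ and $|g(y,t)-g(y,t')|\le M|t-t'|^{1/2+\alpha/4}$.

Conversely, the graph of any $g$ in this class is, near each of its points, the regular free boundary of an even almost minimizer with a gauge $Cr^\alpha$.
\end{maintheorem}

The weighted hypothesis does not improve the exponent, and evenness is needed.

\begin{maintheorem}[Optimality]\label{thm:opt}
Let $n\ge3$ and $0<\alpha<1$.
\begin{enumerate}
\item[(i)] There is a time-independent function that satisfies all hypotheses of \cite[Theorem~7.8]{JP24}, has frequency $3/2$ at the free boundary point $0$, and whose free boundary is not $C^{1,\gamma}$ near $0$ for any $\gamma>\alpha/2$.
\item[(ii)] There is an almost minimizer with gauge $r^\alpha$, not even, whose blowup at $0$ is $h$ and whose free boundary is not a graph near $0$.
\end{enumerate}
\end{maintheorem}

For a general gauge the relevant modulus is
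\[
\om(r)=\inf_{\lambda\ge1}\lambda\sqrt{\eta(r/\lambda)}\ \le\ \sqrt{\eta(r)} .
\]
It is nondecreasing and $\om(r)/r$ is nonincreasing, so either $\om\equiv0$ or $\om>0$. For $\eta=r^\alpha$ we have $\om=r^{\alpha/2}$ if $\alpha\le2$, and $\om\equiv0$ if $\alpha>2$. The Dini condition is
\begin{equation}\label{eq:dini}
\int_0^1\frac{\om(r)}r\,dr<\infty .
\end{equation}

\begin{maintheorem}[Growth at the free boundary]\label{thm:growth}
Let $u$ be an even almost minimizer with an arbitrary gauge. Then $u$ is continuous, $\cR(u)$ is relatively open in $\Gamma(u)$, and $\log\|u\|_{z,r}/\log r\to3/2$ at each $z\in\cR(u)$. If \eqref{eq:dini} holds, then
\[
\sup_{Q_r(z)}|u|\le C(n,\eta)\|u\|_{L^2(Q_1)}\,r^{3/2}\qquad\text{for }z\in\Gamma(u)\cap Q'_{1/2},\ r\le1/8,
\]
and at each $z\in\cR(u)$ the $3/2$-homogeneous rescalings converge to a positive multiple of a rotation of $h$.
\end{maintheorem}

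Let $\cP$ be the space of polynomials $\si(x',t)$ of parabolic degree at most two, and put $[\si]=|D^2\si|+|\pa_t\si|$. We write $\tQ_r(z)$ for the two-sided parabolic cylinder centered at $z$, truncated at $t=0$.

\begin{definition}\label{def:smooth}
Let $\om>0$. A closed subset $\Lambda$ of the thin space is \emph{$\om$-smooth} at $z_0\in\pa\Lambda$ if there is $M$ with the following property. For all $z\in\pa\Lambda$ near $z_0$ and all small $r$, some $\si\in\cP$ satisfies
\begin{equation}\label{eq:smooth}
\begin{gathered}
\si(z)=0,\qquad|\D\si(z)|=1,\qquad r^2[\si]^2\le M\om(r),\\
\{\si<-Mr\om(r)\}\subset\Lambda\subset\{\si\le Mr\om(r)\}\quad\text{in }\tQ'_r(z).
\end{gathered}
\end{equation}
A continuous function $g(y,t)$ belongs locally to $Z^\om$ if, on every cylinder of small radius $r$, it is within $Mr\om(r)$ of a polynomial of parabolic degree at most two.
\end{definition}

By Campanato's characterization, $Z^\om=H^{1+\beta,(1+\beta)/2}$ for $\om=r^\beta$, $0<\beta<1$. For $\om=r$, which corresponds to $\alpha=2$, it is the parabolic Zygmund class of order two.

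\begin{maintheorem}[Characterization for every gauge]\label{thm:all}
If $\om\equiv0$, every almost minimizer is a solution. If $\om>0$, the following hold.
\begin{enumerate}
\item[(i)] The coincidence set of an even almost minimizer is $\om$-smooth at each regular point.
\item[(ii)] A set that is $\om$-smooth at $z_0$ is, near $z_0$, the coincidence set of an even almost minimizer with a gauge $C\eta$, all of whose free boundary points are regular.
\item[(iii)] Under \eqref{eq:dini}, the $\om$-smooth sets are locally, up to rotations, exactly the sets $\{s\le g(y,t)\}$ with $g\in Z^\om$, and $\D g$ is continuous.
\item[(iv)] If \eqref{eq:dini} fails and $n\ge3$, there is an even, time-independent almost minimizer with a gauge $C\eta$ whose free boundary has no tangent plane at some regular point.
\end{enumerate}
\end{maintheorem}

The proof replaces parabolic monotonicity formulas by an improvement of flatness. Linearization around $h$ goes back to Andersson \cite{And16}, and was used for H\"older coefficients by R\"uland and Shi \cite{RS17}. Approximate solutions with a quadric edge were used in the thin one-phase problem by De Silva and Savin \cite{DS12}, who also treated almost minimizers of that problem by improvement of flatness \cite{DS18}. The exponent $\alpha/2$ and the square root in the Dini condition parallel Tamanini's theory of almost minimal boundaries \cite{Tam84}. Our main tool is an explicit family $P_\si$, $\si\in\cP$, of functions with trace $\si_+^{3/2}$ that solve the problem up to an error quadratic in $[\si]$. The same family gives both the regularity theorem and its converse.

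\subsubsection{Proofs of Theorems~\ref{thm:power}--\ref{thm:all}}
The results are located as follows.
\begin{itemize}
\item[$\circ$] Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}.
\item[$\circ$] Theorem~\ref{thm:all} consists of Lemma~\ref{lem:delta}, Theorem~\ref{thm:reg}, Lemma~\ref{lem:geom}, Theorem~\ref{thm:conv} and Example~\ref{ex:nondini}.
\item[$\circ$] Theorem~\ref{thm:power} is the case $\eta=Cr^\alpha$ of Theorems~\ref{thm:growth} and~\ref{thm:all}.
\item[$\circ$] Theorem~\ref{thm:opt} consists of Examples~\ref{ex:sharp} and~\ref{ex:odd}.
\end{itemize}

\section{Notation and preliminaries}

\subsection{Notation}\label{sub:not}
For $z_0=(x_0,t_0)$ and a set $E$ we put
\begin{gather*}
|z_0|=\max\{|x_0|,|t_0|^{1/2}\},\qquad E'=E\cap\{x_n=0\},\\
Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0],\qquad \tQ_r(z_0)=\{z:|z-z_0|<r,\ t\le0\},\\
\|f\|_{z_0,r}=\Big(\frac1{|Q_r|}\int_{Q_r(z_0)}f^2\Big)^{1/2},\qquad \|\si\|_\cP=|\si(0)|+|\D\si(0)|+[\si].
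\end{gather*}
The center is omitted when it is the origin. Topological notions are relative to $\{t\le0\}$, and $\D$ is the spatial gradient. The parabolic spaces $W^{1,0}_2$, $W^{1,1}_2$ and $H^{l,l/2}$ are those of \cite{DGPT17}. Constants depend only on $n$ unless indicated, and $A\simeq B$ means $A/C\le B\le CA$. We only use radii with $\eta(r)\le1$.

Let $\cH=\pa_t-\Delta$ and $\langle\cH u,\phi\rangle=\int(\pa_tu\,\phi+\D u\cdot\D\phi)$. We call $\phi$ \emph{admissible} for $u$ in $Q_r(z_0)$ if $v=u+\phi$ is a competitor in Definition~\ref{def:am}. Then \eqref{eq:am} reads
\begin{equation}\label{eq:am2}
-2\langle\cH u,\phi\rangle\le\int|\D\phi|^2+\eta(r)\int_{Q_r(z_0)}\big(|\D u|^2+|\D(u+\phi)|^2\big).
\end{equation}

\subsection{Preliminaries}
The following notion is invariant under parabolic dilations and under multiplication by positive constants.

\begin{definition}
A function $u\in W^{1,1}_2(Q)$, nonnegative on $Q'$, is a \emph{$\delta$-solution} in the cylinder $Q$ if
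\begin{equation}\label{eq:delta}
-\langle\cH u,\phi\rangle\le\tau\int|\D\phi|^2+\frac{\delta^2}\tau\int_{Q_{2r}(z_0)}|\D u|^2
\end{equation}
whenever $Q_{2r}(z_0)\subset Q$, $0<\tau\le1$ and $\phi$ is admissible in $Q_r(z_0)$.
\end{definition}

\begin{lemma}\label{lem:delta}
An almost minimizer is a $C_1\om(R)$-solution in each $Q_R(z)\Subset Q_1$, where $C_1=C_1(n)$. If $\om\equiv0$, it is a solution.
\end{lemma}

\begin{proof}
Let $\phi$ be admissible in $Q_r(z_0)$, with $Q_{2r}(z_0)\subset Q_R(z)$, and let $\varrho=r/\lambda$, $\lambda\ge1$. Take a partition of unity $\chi_i(x)$ on $B_r(x_0)$ with $|\D\chi_i|\le C/\varrho$, subordinate to boundedly overlapping balls of radius $\varrho/2$ centered in $B_r(x_0)$. Cut the time axis below $t_0$ into intervals $I_j$ of length $\varrho^2/4$, and put $\phi_{ij}=\chi_i1_{I_j}\phi$.

For $0<\gamma\le1$, the function $\gamma\phi_{ij}$ is admissible in a cylinder $Q^{ij}\subset Q_{2r}(z_0)$ of radius $\varrho/2$. By \eqref{eq:am2},
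\[
-2\langle\cH u,\phi_{ij}\rangle\le3\gamma\int|\D\phi_{ij}|^2+\frac{3\eta(\varrho)}\gamma\int_{Q^{ij}}|\D u|^2 .
\]
Poincar\'e's inequality gives $\sum\int|\D\phi_{ij}|^2\le C\lambda^2\int|\D\phi|^2$. Sum over $i,j$, choose $\gamma=c\tau/\lambda^2$, and take the infimum in $\lambda$ to get \eqref{eq:delta}.

If $\om\equiv0$, letting $\tau\to0$ gives the variational inequality in small cylinders. A partition of unity extends it to all cylinders.
\end{proof}

\begin{lemma}[Energy estimates]\label{lem:energy}
Let $u$ be a $\delta$-solution in $Q_1(z)$; all cylinders below are centered at $z$. Let $P\in W^{1,1}_2(Q_1)$ be nonnegative on $Q_1'$ and satisfy $\cH P=f+\mu$ weakly. Here $f\in L^2$, and $\mu\ge0$ is a bounded density on $Q_1'$ with $\mu P=0$. Then
\begin{equation}\label{eq:energy}
\int_{Q_{1/4}}|\D(u-P)|^2+\int_{Q'_{1/4}}\mu u\le C\int_{Q_{1/2}}\big((u-P)^2+f^2\big)+C\delta^2\int_{Q_1}|\D u|^2 .
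\end{equation}
If $\delta$ is small, then for $r<1$ and $c\ge0$ (any real $c$ if $Q_1'=\emptyset$),
\begin{equation}\label{eq:cacc}
\int_{Q_r}|\D u|^2\le C(n,r)\int_{Q_1}(u-c)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u-P$, and let $\chi$ be a cutoff that equals $1$ on $Q_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/2}$. The function $-\chi^2w$ is admissible, and $\mu w=\mu u$. Hence
\[
\langle\cH w,\chi^2w\rangle+\int\mu\chi^2u\le-\int f\chi^2w+\tau\int|\D(\chi^2w)|^2+\frac{\delta^2}\tau\int_{Q_1}|\D u|^2 .
\]
Since $\langle\cH w,\chi^2w\rangle\ge\frac12\int\chi^2|\D w|^2-C\int_{Q_{1/2}}w^2$, a small $\tau$ gives \eqref{eq:energy}.

Let $S$ be the supremum of $r^2\int_{Q_r(z')}|\D u|^2$ over all $Q_{2r}(z')\subset Q_1$. Cover $Q_r(z')$ by boundedly many cylinders $Q_{r/16}(z_i)$ with $z_i\in Q_r(z')$, and apply \eqref{eq:energy} with $P=c$ in each $Q_{r/4}(z_i)$. This gives $S\le C\int_{Q_1}(u-c)^2+C\delta^2S$, and \eqref{eq:cacc} follows.
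\end{proof}

The use of difference quotients in the next proof follows \cite{PZ19}.

\begin{lemma}[Compactness]\label{lem:comp}
Let $u_j$ be $\delta_j$-solutions in $Q_1$, with $\delta_j\to0$, and suppose that $\|u_j-c_j\|_1\le1$ for some $c_j\ge0$. Then a subsequence of $u_j-c_j$ converges in $L^2_{\rm loc}$, and weakly in $W^{1,0}_{2,\rm loc}$, to a function $v$ that is caloric off $Q_1'$ and satisfies
\[
\|v\|_{H^{3/4,3/8}(Q_{1/2})}+\sup_{Q_{1/2}}|\pa_tv|\le C .
\]
\end{lemma}

\begin{proof}
We may assume $0<\delta_j\le1$. The gradients are locally bounded in $L^2$ by \eqref{eq:cacc}. Away from $Q_1'$ every test function is admissible, so \eqref{eq:delta} with $\tau=\delta_j$ shows that $\cH u_j\to0$ locally in $L^2_tW^{-1,2}_x$. The Aubin--Lions lemma gives compactness in $L^2$ there. By the gradient bound, the slab $\{|x_n|<\e\}$ carries locally at most $C\e$ of the squared $L^2$ norm. This proves the convergence, and $v$ is caloric off $Q_1'$.

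Let $w_j=u_j-\bar u_j$, where $\bar u_j(x,t)=u_j(x'+\xi,x_n,t-l)$ with $\xi$ and $l\ge0$ small. Let $0\le\psi\le1$ be smooth and supported in a small cylinder. Then $-\psi w_j$ is admissible for $u_j$, and $\psi w_j$ is admissible for $\bar u_j$. Adding the two inequalities gives $\langle\cH w_j,\psi w_j\rangle\le o(1)$. Thus $w^2$ is subcaloric, where $w=\lim w_j$.

Interior estimates give $|w|\le C(|\xi|+l)|x_n|^{-N}$ in $Q_{7/8}$, with $N=N(n)$. The local maximum principle for $w^2$, with the exponent $p=1/(4N)$, then gives $|w|\le C(|\xi|+l)$ in $Q_{3/4}$. So $v$ is Lipschitz in $(x',t)$. Its trace is bounded in $L^2$, hence bounded and Lipschitz. The boundary estimate for the Dirichlet problem gives the H\"older bound.
\end{proof}

\begin{lemma}\label{lem:holder}
If $u$ is a $\delta$-solution in $Q_1$ and $\delta$ is small, then
\[
\|u-c\|_{H^{1/2,1/4}(Q_{1/2})}\le C\|u-c\|_1\qquad\text{for every }c\ge0 .
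\]
\end{lemma}

\begin{proof}
Put $O(z,r)=\min_{c\ge0}\|u-c\|_{z,r}$ if $z$ is on the thin space. If $Q_r(z)$ misses the thin space, take the minimum over $c\in\R$ instead. We claim that $O(z,\theta_0r)\le\theta_0^{1/2}O(z,r)$ for a small dimensional $\theta_0$, once $\delta$ is small.

Otherwise, rescaling gives $\delta_j$-solutions that violate this with $\|u_j-c_j\|_1=1$ and $\delta_j\to0$. In the first case, the limit $v$ of Lemma~\ref{lem:comp} satisfies $\|v-v(0)\|_{\theta_0}\le C\theta_0^{3/4}$, and $\liminf(c_j+v(0))\ge0$. The constants $(c_j+v(0))_+$ then give a contradiction. In the second case the limit is caloric, and the constants $c_j+v(0)$ do so.

At a point $z$, iterate the claim at the projection of $z$ to the thin space down to the scale $|x_n|$, and at $z$ below that scale. Campanato's criterion gives the lemma.
\end{proof}

In particular, almost minimizers are continuous, and the convergence in Lemma~\ref{lem:comp} is locally uniform.

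\begin{lemma}\label{lem:liouville}
Let $v$ be a locally uniform limit in $\R^n\times(-\infty,0]$ of even $\delta_j$-solutions in $Q_{R_j}$, where $\delta_j\to0$ and $R_j\to\infty$. Suppose that $\|v\|_R\le R^\kappa$ for $R\ge1$, with $\kappa<2$. Then $v$ is a nonnegative constant, or $-a|x_n|$ with $a>0$, or a positive multiple of $h$ composed with a rigid motion of $\R^{n-1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:comp} at scale $R$ gives $|\pa_tv|\le CR^{\kappa-2}$ in $Q_{R/2}$, so $v=v(x)$. Nonnegative test functions are always admissible, and small test functions of either sign are admissible where $v>0$. So $v$ solves the elliptic Signorini problem in $\R^n$. If $v$ has no free boundary, it is harmonic or vanishes on the thin space, and Liouville's theorem gives the first two alternatives.

Otherwise we use the following facts about even solutions \cite{ACS08}, \cite[Chapter~9]{PSU12}. Almgren's frequency at a free boundary point is nondecreasing, is at least $3/2$, and is constant only for homogeneous solutions. The nonzero homogeneous solutions of degree in $(1,2)$ are the positive multiples of rotations of $h$.

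The growth of $v$ bounds the frequency by $\kappa$. A blowdown is homogeneous, with degree equal to the frequency at infinity, so this frequency is $3/2$. Hence the frequency is constant, and the third alternative holds.
\end{proof}

\section{Improvement of flatness}

\subsection{Approximate solutions}
Let $\si\in\cP$. Where $a=|\D\si|>0$, put $\nu=\D\si/a$, $\si_{\nu\nu}=D^2\si\,\nu\cdot\nu$, $p=a|x_n|$ and $\zeta=\si+ip$, and define
\begin{equation}\label{eq:P}
P_\si=\Re\zeta^{3/2}-\frac{3\si_{\nu\nu}}{4a^2}\,p^2\Re\zeta^{1/2}+\frac{\cH\si+\si_{\nu\nu}}{2a^2}\,p\Im\zeta^{3/2}.
\end{equation}
Thus $P_s=h$. The map $\si\mapsto P_\si$ commutes with rigid motions of $\R^{n-1}$, time translations and parabolic dilations. Also $P_{\lambda\si}=\lambda^{3/2}P_\si$ for $\lambda>0$.

\begin{lemma}\label{lem:P}
Suppose that $1/2<|\D\si(0)|<2$, $|\si(0)|<2$ and $[\si]$ is small. Then in $Q_1$
\begin{gather*}
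|\cH P_\si|\le C[\si]^2\qquad\text{for }x_n\ne0,\\
P_\si=\si_+^{3/2},\qquad-\pa_n^+P_\si=\tfrac32a\,\si_-^{1/2}\big(1+O([\si])\big)\qquad\text{for }x_n=0 .
\end{gather*}
The map $\si\mapsto P_\si\in C(\overline{Q_1})$ is of class $C^1$. Write $\pi\in\cP$ as $q(y,t)+s\ell(y)+bs^2$, and let $\zeta_0=s+i|x_n|$. The derivative at $\si=s$ in the direction $\pi$ is
\begin{equation}\label{eq:L}
L\pi=\tfrac32\Re\big(q\zeta_0^{1/2}+\ell\zeta_0^{3/2}+b\zeta_0^{5/2}\big)+\tfrac12(\cH q)\,|x_n|\Im\zeta_0^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The boundary values are read off from \eqref{eq:P}. Let $K(\si,p)$ be any of
\[
K_0=\Re\zeta^{3/2},\qquad K_1=p^2\Re\zeta^{1/2},\qquad K_2=p\Im\zeta^{3/2}.
\]
We have $\D\si\cdot\D a=a\si_{\nu\nu}$, $\pa_ta=0$ and $|\D a|^2+|\Delta a|\le C[\si]^2$. The functions $p\,\pa_pK$ and $p^2\pa_{pp}K$ are bounded. So for $x_n>0$ the chain rule gives
\[
\cH\big(K(\si,ax_n)\big)=-a^2\Delta_{\si,p}K+(\cH\si)\,\pa_\si K-2\si_{\nu\nu}\,p\,\pa_{\si p}K+O([\si]^2).
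\]
With $k=\Re\zeta^{1/2}$,
\[
\Delta K_0=0,\qquad\pa_\si K_0=\tfrac32k,\qquad\Delta K_1=2k+4p\,\pa_pk,\qquad\Delta K_2=3k .
\]
The coefficients of $K_1$ and $K_2$ in \eqref{eq:P} are $O([\si])$ and independent of $t$. Their first and second derivatives are $O([\si]^2)$. Therefore, up to $O([\si]^2)$, the function $\cH P_\si$ equals
\[
\big(\tfrac32k\,\cH\si-3\si_{\nu\nu}p\,\pa_pk\big)+\tfrac34\si_{\nu\nu}(2k+4p\,\pa_pk)-\tfrac32(\cH\si+\si_{\nu\nu})k=0 .
\]
The three profiles are $C^1$ in $\{p\ge0\}$, which gives the $C^1$ dependence. Formula \eqref{eq:L} follows by differentiation, since $\pi+i\pi_s|x_n|-\frac12\pi_{ss}x_n^2=q+\ell\zeta_0+b\zeta_0^2$.
\end{proof}

\subsection{The linearized problem}
Let $\Lambda_0=\{s\le0,\ x_n=0\}$. We unfold this slit by a square root, as in \cite{KPS15}.

\begin{lemma}\label{lem:lin}
Let $w\in W^{1,0}_2(Q_1)$ be even, caloric off $\Lambda_0$, with zero trace on $\Lambda_0$ and $\|w\|_1\le1$. Then there is $\pi\in\cP$ with $\|\pi\|_\cP\le C$ and $\|w-L\pi\|_r\le Cr^{7/2}$ for $r\le1/2$.
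\end{lemma}

\begin{proof}
The slit is invariant under translations in $(y,t)$. The energy estimates for the Dirichlet problem therefore bound all $(y,t)$-derivatives of $w$ in $W^{1,0}_2$ of smaller cylinders.

Put $\xi=\xi_1+i\xi_2=(s+ix_n)^{1/2}$, with $\xi_1>0$, and extend $w$ oddly in $\xi_1$. By conformal invariance, $w$ and its $(y,t)$-derivatives have finite Dirichlet integral in $\xi$. They solve
\[
\Delta_\xi w=4|\xi|^2(\pa_t-\Delta_y)w .
\]
An elliptic bootstrap in $\xi$ shows that $w$ is smooth in $(y,\xi,t)$, with dimensional bounds. It is odd in $\xi_1$ and even in $\xi_2$.

Give $\xi$, $y$, $t$ the weights $1/2$, $1$, $2$. Only odd degrees in $\xi$ occur in the Taylor expansion, so $w=w_1+w_3+w_5+O(r^{7/2})$ in $Q_r$. Here $w_m$ is a polynomial of weight at most $5/2$ that is homogeneous of degree $m$ in $\xi$. Thus $w_1=q(y,t)\xi_1$, and the equation gives $\Delta_\xi w_3=0$ and $\Delta_\xi w_5=4|\xi|^2\xi_1\cH q$. By the symmetries and the identity $\Delta K_2=3k$ above,
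\[
w_3=\ell(y)\Re\xi^3,\qquad w_5=b\Re\xi^5+\tfrac13(\cH q)\,x_n\Im\xi^3 .
\]
Hence $w_1+w_3+w_5=\frac23L(q+s\ell+bs^2)$.
\end{proof}

\begin{proposition}[Improvement of flatness]\label{prop:imp}
There are dimensional constants $\theta\le1/16$, $\e_*\in(0,1)$ and $C_0$ such that the following hold for $0<\e\le\e_*$ and every even $\e_*\e$-solution $u$ in $Q_1$.
\begin{enumerate}
\item[(i)] If $\|\si-s\|_\cP\le2\e_*$, $[\si]^2\le\e_*\e$ and $\|u-P_\si\|_1\le\e$, then there is $\hat\si\in\cP$ with $\|\hat\si-\si\|_\cP\le C_0\e$ and $\|u-P_{\hat\si}\|_\theta\le\theta^3\e$.
\item[(ii)] If $\big\|u+|x_n|\big\|_1\le\e$, then $\big\|u+a|x_n|\big\|_\theta\le\theta^{3/2}\e$ for some $a$ with $|a-1|\le C_0\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants $\theta$ and $C_0$ are chosen at the end. Suppose that (i) fails for $\e_*=1/j$, with data $u_j,\si_j,\e_j$. Put $w_j=(u_j-P_{\si_j})/\e_j$ and $\mu_j=-2\pa_n^+P_{\si_j}$. By Lemma~\ref{lem:holder}, $u_j\to h$ uniformly in $Q_{1/2}$. By Lemmas~\ref{lem:energy} and~\ref{lem:P},
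\[
\int_{Q_{1/8}}|\D w_j|^2+\e_j^{-2}\int_{Q'_{1/8}}\mu_ju_j\le C .
\]
Let $w$ be a weak limit of $w_j$ in $W^{1,0}_2(Q_{1/8})$. Fix $\gamma>0$. On $Q'_{1/8}\cap\{s\le-\gamma\}$ we have $\mu_j\ge c\gamma^{1/2}$ and $w_j=u_j/\e_j\ge0$ for large $j$. The integral of $w_j$ over this set is therefore $O(\e_j)$. So $w$ has zero trace on $\Lambda_0$.

Let $\phi$ be smooth and supported in $Q_{1/8}\setminus\Lambda_0$. For large $j$ both $\e_j\phi$ and $-\e_j\phi$ are admissible, since $h>0$ on the thin part of $\supp\phi$. Using \eqref{eq:delta} with $\tau=1/j$, and $|\cH P_{\si_j}|\le C\e_j/j$, we get
\[
|\langle\cH w_j,\phi\rangle|\le\frac Cj\Big(1+\int|\D\phi|^2\Big).
\]
Thus $w$ is caloric off $\Lambda_0$. Off the thin space this bound holds for all $\phi\in L^2_tW^{1,2}_0$, so $w_j\to w$ strongly in $L^2_{\rm loc}$, as in Lemma~\ref{lem:comp}.

Let $\pi$ be given by Lemma~\ref{lem:lin}, applied in $Q_{1/8}$. By the $C^1$ dependence, $P_{\si_j+\e_j\pi}=P_{\si_j}+\e_jL\pi+o(\e_j)$ uniformly. Hence
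\[
\|u_j-P_{\si_j+\e_j\pi}\|_\theta\le\big(C\theta^{7/2}+o(1)\big)\e_j .
\]
This is a contradiction if $C\theta^{1/2}\le1/2$ and $C_0$ is the bound for $\|\pi\|_\cP$.

For (ii), repeat the argument with $-|x_n|$ in place of $P_{\si_j}$ and $\mu_j=2$. The limit $w$ is caloric off the thin space and vanishes on it. So $\big\|w+b|x_n|\big\|_\theta\le C\theta^2$ for some $|b|\le C$, and we take $a=1+\e_jb$.
\end{proof}

\begin{corollary}\label{cor:interior}
There is a dimensional $\e'>0$ with the following property. Let $u$ be an even almost minimizer, $z\in Q_1'$, $Q_r(z)\Subset Q_1$, $C_1\om(r)\le\e'$ and $a>0$. If $\|u-a\|_{z,r}<\e'a$, then $u(z)>0$. If $\big\|u+a|x_n|\big\|_{z,r}<\e'ar$, then $z$ is an interior point of $\Lambda(u)$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:holder}. For the second, normalize to $z=0$ and $a=r=1$, and put $\e=\min\{\e_*,1/(2C_0)\}$. If $\e'\le\e_*\e$, Proposition~\ref{prop:imp}(ii) gives $\hat a\in[1/2,3/2]$ such that $u(\theta x,\theta^2t)/(\hat a\theta)$ again satisfies its hypotheses. By iteration $\|u\|_{\theta^k}\le C(2\theta)^k$, so $u(z)=0$. Finally, the hypothesis is an open condition on $z\in Q_1'$.
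\end{proof}

\section{Growth estimates and blowups}\label{sec:growth}

In this section and the next, $u$ is an even almost minimizer, $\Gamma=\Gamma(u)$, and all cylinders are centered on $Q_1'$ and compactly contained in $Q_1$.

\begin{definition}
We call $\si\in\cP$ an \emph{$\e$-model} in $Q_r(z)$ if $a=|\D\si(z)|>0$ and
\[
\|u-P_\si\|_{z,r}\le\e(ar)^{3/2},\quad|\si(z)|\le ar,\quad(r[\si]/a)^2\le\e_*\e,\quad C_1\om(r)\le\e_*\e .
\]
\end{definition}

By the invariances of $P_\si$, we can always normalize to $z=0$, $r=1$ and $\D\si(0)=e_{n-1}$. For small $\e$, a model satisfies $\|u\|_{z,r}\simeq(ar)^{3/2}$.

\begin{lemma}\label{lem:loc}
Let $\gamma\in(0,1)$, and let $\si$ be an $\e$-model in $Q_r(z)$ with $\e\le\e(n,\gamma)$. Then in $Q'_{r/2}(z)$ we have $u>0$ where $\si\ge\gamma ar$, and the points where $\si\le-\gamma ar$ are interior to $\Lambda(u)$.
\end{lemma}

\begin{proof}
Normalize. Near such a point, $P_\si$ is smooth up to the thin space from each side, with bounds depending on $\gamma$. In a cylinder of radius depending on $\gamma$, it is therefore as close as we wish to a constant $b\ge\gamma^{3/2}$, or to $-b|x_n|$ with $b\ge c\gamma^{1/2}$, in the sense of Corollary~\ref{cor:interior}. For small $\e$ the same holds for $u$.
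\end{proof}

\begin{proposition}[Iteration]\label{prop:iter}
There are dimensional $\bar\e>0$ and $\gamma_0\in(0,1/4)$ with the following property. Let $\si_0$ be an $\e$-model in $Q_r(z)$, with $\e\le\bar\e$, and put
\[
r_k=\theta^kr,\qquad\e_k=\max\{\theta^k\e,\ C_1\om(r_k)/\e_*\}.
\]
As long as $\Gamma$ meets $Q_{\gamma_0r_k}(z)$, the $\e_k$-model $\si_k$ in $Q_{r_k}(z)$ is followed by an $\e_{k+1}$-model $\si_{k+1}$ in $Q_{r_{k+1}}(z)$. With $a_k=|\D\si_k(z)|$ and $\pi_k=\si_{k+1}-\si_k$,
\begin{equation}\label{eq:incr}
|\pi_k(z)|+r_k|\D\pi_k(z)|+r_k^2[\pi_k]\le C_0\e_ka_kr_k .
\end{equation}
\end{proposition}

\begin{proof}
The monotonicity properties of $\om$ give $\theta\e_k\le\e_{k+1}\le\e_k$. Take $\gamma_0=\min\{\e_*/3,\theta/12\}$, and normalize the $k$-th model. By Lemma~\ref{lem:loc}, $|\si_k|\le\gamma_0$ at some point of $Q'_{\gamma_0}$. Hence $|\si_k(0)|\le3\gamma_0$, and Proposition~\ref{prop:imp}(i) gives $\si_{k+1}$ with \eqref{eq:incr}.

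For small $\bar\e$ we have $1/2\le a_{k+1}\le2$ and $C_0^2\e_k\le\e_*$. Since $\theta\le1/16$,
\begin{gather*}
\|u-P_{\si_{k+1}}\|_\theta\le\theta^2\e_{k+1}\le\e_{k+1}(a_{k+1}\theta)^{3/2},\\
|\si_{k+1}(0)|\le3\gamma_0+C_0\bar\e\le\theta/2\le a_{k+1}\theta,\\
(\theta[\si_{k+1}]/a_{k+1})^2\le8\theta^2(\e_*\e_k+C_0^2\e_k^2)\le16\theta^2\e_*\e_k\le\e_*\e_{k+1}.\qedhere
\end{gather*}
\end{proof}

Suppose now that $z\in\Gamma$, so that the iteration never stops. By \eqref{eq:incr},
\begin{equation}\label{eq:amp}
a_{k+1}/a_k=1+O(\e_k),\qquad\|u\|_{z,r_k}\simeq(a_kr_k)^{3/2}.
\end{equation}
Also $|\si_k(z)|\le a_kr_k\le8^{-k}a_0r$. Summing \eqref{eq:incr} therefore gives
\begin{equation}\label{eq:center}
|\si_0(z)|\le C\e a_0r .
\end{equation}

Assume in addition that \eqref{eq:dini} holds and that $\si_0$ is affine in $x'$, i.e., $[\si_0]=0$. Then $\sum\e_k\le C(n,\eta)$. So $a_k\simeq a_0$, and $\D\si_k(z)\to c_z^{2/3}e_z$ with $c_z>0$ and $|e_z|=1$. Let $h_z$ be the translate to $z$ of $c_z\Re(x'\cdot e_z+i|x_n|)^{3/2}$. We apply \eqref{eq:center} to $\si_k$, sum \eqref{eq:incr} over $j\ge k$ for the gradient and over $j<k$ for $[\si_k]$, and use the $C^1$ dependence of $P_\si$. The result is
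\begin{equation}\label{eq:rate}
\|u-h_z\|_{z,r_k}\le C(n,\eta)(a_0r_k)^{3/2}\Big(\sum_{j\ge k}\e_j+\sum_{j<k}\theta^{k-j}\e_j\Big).
\end{equation}
In particular, if $\e_k\le\e\theta^{k\beta}$ with $0<\beta<1$, then for $\varrho\le r$, and with $C=C(n,\beta)$,
\begin{equation}\label{eq:rate2}
\|u-h_z\|_{z,\varrho}\le C\e(\varrho/r)^\beta(a_0\varrho)^{3/2},\qquad|c_z^{2/3}e_z-\D\si_0|\le C\e a_0 .
\end{equation}

It remains to find a first model. Fix $\kappa\in(3/2,2)$ and a cylinder $Q_R(z)$ with $\|u\|_{z,R}>0$. Put
\[
\Theta(r)=\max_{r\le\varrho\le R}\varrho^{-\kappa}\|u\|_{z,\varrho},
\]
and call $r$ a \emph{record} if $\Theta(r)=r^{-\kappa}\|u\|_{z,r}$.

\begin{lemma}\label{lem:record}
For each $\e>0$ there is $\bar r=\bar r(n,\eta,\kappa,R,\e)\in(0,R)$ such that, if $z\in\Gamma$ and $r\le\bar r$ is a record, then $u$ has an affine $\e$-model in $Q_r(z)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$, $z_j=(x_j,t_j)$ and $r_j\to0$. The functions
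\[
v_j(x,t)=u_j(x_j+r_jx,t_j+r_j^2t)/\|u_j\|_{z_j,r_j}
\]
satisfy $\|v_j\|_1=1$ and $\|v_j\|_\varrho\le\varrho^\kappa$ for $1\le\varrho\le R/r_j$. A subsequence converges locally uniformly to a nonzero function $v$ from the list in Lemma~\ref{lem:liouville}.

If $0\notin\Gamma(v)$, then either $v(0)>0$, or $v$ vanishes on the thin space near $0$ and $\pa_n^+v(0)<0$. In both cases Corollary~\ref{cor:interior} gives $z_j\notin\Gamma(u_j)$ for large $j$, which is false. Hence $v=P_\si$ with $\si$ linear, and the rescaled $\si$ is an $\e$-model for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $z_0\in\cR(u)$. For some $\kappa\in(3/2,2)$ the quantity $r^{-\kappa}\|u\|_{z_0,r}$ is unbounded, so there are arbitrarily small records. By Lemma~\ref{lem:record} and continuity in the center, for each $\e>0$:
\begin{equation}\label{eq:start}
\begin{gathered}
\text{there are $r>0$ and an affine $\si_0$ that is an $\e$-model}\\
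\text{in $Q_r(z)$ for all $z\in Q_1'$ near $z_0$.}
\end{gathered}
\end{equation}
This includes points $z$ later than $z_0$. Since $\e_k\to0$, \eqref{eq:amp} shows that $\log\|u\|_{z,\varrho}/\log\varrho\to3/2$ at each $z\in\Gamma$ near $z_0$. Under \eqref{eq:dini}, the convergence of the rescalings follows from \eqref{eq:rate}.

For the uniform bound take $R=1/4$, $\kappa=7/4$ and $\e=\bar\e$; we may assume $\|u\|_{z,R}>0$. Let $r_*$ be the largest record in $(0,\bar r]$, or $0$ if there is none. The function $\Theta$ is constant between $r_*$ and $\bar r$. So
\[
\|u\|_{z,r}\le C\|u\|_{L^2(Q_1)}r^{7/4}\qquad\text{for }r_*\le r\le R .
\]
For $r<r_*$, the iteration started at $r_*$ gives $\|u\|_{z,r}\le C(r/r_*)^{3/2}\|u\|_{z,r_*}$, by \eqref{eq:amp} and \eqref{eq:dini}. Lemma~\ref{lem:holder} turns these bounds into the supremum bound.
\end{proof}

\section{Regularity of the regular set}

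We first make the localization in Lemma~\ref{lem:loc} linear in $\e$.

\begin{lemma}\label{lem:sharp}
If $\si$ is an $\e$-model in $Q_r(z)$ and $\e$ is small, then $|\si|\le C\e ar$ on $\Gamma\cap Q_{r/2}(z)$, and
\[
\{\si<-C\e ar\}\subset\Lambda(u)\subset\{\si\le C\e ar\}\qquad\text{in }Q'_{r/4}(z).
\]
\end{lemma}

\begin{proof}
Let $z'\in\Gamma\cap Q_{r/2}(z)$. By Lemma~\ref{lem:loc}, $|\si(z')|\le ar/8$. So $\si$ is a $C\e$-model in $Q_{r/2}(z')$, and \eqref{eq:center} gives the first claim.

From a point of $Q'_{r/4}(z)$ with $\si>C\e ar$, move a distance $r/4$ in the direction $\D\si(z)$. Along this segment $\si$ increases, so the segment misses $\Gamma$. At its end $\si\ge ar/8$, so $u>0$ there by Lemma~\ref{lem:loc}. Hence $u>0$ on the whole segment. Points with $\si<-C\e ar$ are treated in the same way, moving in the opposite direction.
\end{proof}

\begin{theorem}\label{thm:reg}
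If $\om>0$, then $\Lambda(u)$ is $\om$-smooth at each $z_0\in\cR(u)$.
\end{theorem}

\begin{proof}
Fix $r$ and $\si_0$ as in \eqref{eq:start}, with $\e$ small. Let $z=(x,t)\in\Gamma$ be near $z_0$, let $\varrho$ be small, and put $z^+=(x,\min\{t+\varrho^2,0\})$. Then $\tQ_\varrho(z)\subset Q_{2\varrho}(z^+)$.

Apply Proposition~\ref{prop:iter} at $z^+$, up to the last index $k$ with $\gamma_0r_k\ge2\varrho$. This is allowed because $z\in Q_{\gamma_0r_j}(z^+)$ for $j\le k$. We have $r_k\simeq\varrho$ and $\tQ_\varrho(z)\subset Q_{r_k/4}(z^+)$. Moreover, $\theta^k\le\om(r_k)/\om(r)$, so $\e_k\le M\om(\varrho)$ with $M$ independent of $z$ and $\varrho$. By Lemma~\ref{lem:sharp}, the polynomial $(\si_k-\si_k(z))/|\D\si_k(z)|$ satisfies \eqref{eq:smooth} at the scale $\varrho$.
\end{proof}

The rest of this section is geometric, and constants may depend on $M$ and $\om$. For a closed set $\Lambda$ with time slices $\Lambda_t$, put
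\[
d(x',t)=\dist(x',\Lambda_t)-\dist(x',\R^{n-1}\setminus\Lambda_t).
\]

\begin{lemma}\label{lem:geom}
Let $\om>0$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is $\om$-smooth at $z_0$, then the polynomial in \eqref{eq:smooth} can be chosen so that also $|d-\si|\le Cr\om(r)$ in $\tQ'_r(z)$.
\item[(ii)] If $g\in Z^\om$, then $\{s\le g\}$ is $\om$-smooth at its boundary points.
\item[(iii)] If $\Lambda$ is $\om$-smooth at $z_0$ and \eqref{eq:dini} holds, then after a rotation $\Lambda=\{s\le g\}$ near $z_0$, where $g\in Z^\om$ and $\D g$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\si$ at the scale $8r$, and normalize so that $z=0$, $8r=1$ and $\D\si(0)=e_{n-1}$. Then $m=[\si]\le C\om(r)^{1/2}$. The polynomial $\tilde\si=s+\si(y,0,t)$ satisfies
\[
|\si-\tilde\si|\le Cm|s|\le Cm|\tilde\si|+Cm^2 .
\]
So the inclusions in \eqref{eq:smooth} hold for $\tilde\si$, with a larger $M$. Since $\pa_s\tilde\si=1$ and $|\D\tilde\si|\le1+m^2$, they imply $|d-\tilde\si|\le C\om(r)$ in $\tQ'_{1/8}$.

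(ii) Let $q_r$ approximate $g$ at the scale $r$ around a given point. Then $[q_r-q_{2r}]\le C\om(r)/r$. Since $\om(2^jr)\le C(2^j\om(r))^{1/2}$ for $2^jr\le1$, and $r\le C\om(r)$,
\[
r[q_r]\le Cr+C\sum_{2^jr\le1}2^{-j}\om(2^jr)\le C\om(r)^{1/2}.
\]
Subtracting from $s-q_r$ its value at the point, and normalizing the gradient, we obtain \eqref{eq:smooth}.

(iii) Let $\si_{z,r}$ be as in (i), and put $e_{z,r}=\D\si_{z,r}(z)$. Comparing these polynomials with $d$ gives
\[
|e_{z,r}-e_{z,r'}|\le C\om(r)\quad(r/2\le r'\le r),\qquad|e_{z,r}-e_{z',r}|\le C\om(r)^{1/2}\quad(|z-z'|\le r/2).
\]
By \eqref{eq:dini}, after a rotation $|e_{z,r}-e_{n-1}|\le1/100$ for all $z\in\pa\Lambda$ near $z_0$ and all small $r$.

By \eqref{eq:smooth} at $z_0$, each line parallel to $e_{n-1}$ and close to $z_0$ passes from $\Lambda$ to its complement. By \eqref{eq:smooth} at $z$, with $r=2|z-z'|$, two boundary points near $z_0$ satisfy $|s-s'|\le|z-z'|/10$. Hence $\Lambda=\{s\le g\}$ near $z_0$, with $g$ Lipschitz for the parabolic distance.

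Fix $z$, which we translate to the origin, and write $\si_{z,2r}=e\cdot x'+\si^{(2)}$ with $\si^{(2)}$ parabolically homogeneous of degree two. Define $\ell(y)$ by $e\cdot(y,\ell(y))=0$, and put
\[
q(y,t)=\ell(y)-\si^{(2)}(y,\ell(y),t)/(e\cdot e_{n-1}).
\]
For $|(y,t)|<r$ we have
\[
|\si_{z,2r}(y,q,t)|=|\si^{(2)}(y,q,t)-\si^{(2)}(y,\ell,t)|\le Cr^3[\si_{z,2r}]^2\le Cr\om(r).
\]
Also $|\si_{z,2r}(y,g,t)|\le Cr\om(r)$ and $\pa_s\si_{z,2r}\ge1/2$. So $|g-q|\le Cr\om(r)$, and $g\in Z^\om$. Finally, $e_{z,r}$ converges uniformly as $r\to0$ to a continuous field, which is the spatial normal to the graph.
\end{proof}

\appendix

\section{Almost minimizers with a prescribed coincidence set}

\begin{theorem}\label{thm:conv}
Let $\om>0$, and let $\Lambda$ be $\om$-smooth at $z_0$. In a neighborhood of $z_0$ there is an even almost minimizer $u$ with gauge $C\om^2\le C\eta$ such that $\Lambda(u)=\Lambda$ and $\Gamma(u)=\cR(u)$.
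\end{theorem}

\begin{proof}
We work in a small neighborhood of $z_0$, and constants may depend on $\Lambda$. Let $\Gamma=\pa\Lambda$, and let $\rho$ be the parabolic distance to $\Gamma$ in $\R^{n+1}$.

\medskip\noindent\emph{Step 1: construction.}
Take a parabolic Whitney partition of unity $\chi_i$ for the complement of $\Gamma$, even in $x_n$. Its supports $W_i$, restricted to $t\le0$, have bounded overlap, and for some $r_i>0$ and $z_i\in\Gamma$
\[
r_i\le\rho\le2r_i\ \text{ on }W_i,\qquad W_i\subset\tQ_{4r_i}(z_i),\qquad|\D\chi_i|^2+|D^2\chi_i|+|\pa_t\chi_i|\le Cr_i^{-2}.
\]
Let $\si_i$ be given by Lemma~\ref{lem:geom}(i) at $z_i$ and the scale $100r_i$. Put $P_i=P_{\si_i}$ and
\[
u=\sum_i\chi_iP_i\quad\text{off }\Gamma,\qquad u=0\quad\text{on }\Gamma .
\]

Since $\rho\le|d|+|x_n|$, we have $|\si_i|+|x_n|\simeq r_i$ on $W_i$, and $\si_i$ has the sign of $d$ on $W_i'$. Lemma~\ref{lem:P} and the evenness of $\chi_i$ give
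\begin{equation}\label{eq:bc}
u=0,\ \ \pa_n^+u\le0\ \text{ on }\Lambda\setminus\Gamma,\qquad u>0,\ \ \pa_n^+u=0\ \text{ on }\{x_n=0\}\setminus\Lambda .
\end{equation}

If $W_i$ meets $W_j$, then $|\si_i-\si_j|\le Cr_i\om(r_i)$ on $\tQ'_{4r_i}(z_i)$, because both polynomials approximate $d$ there. Formula \eqref{eq:P} is smooth in the point and in $\si$ where $x_n\ge0$ and $\zeta\ne0$. So, by scaling,
\[
|P_i-P_j|+r_i|\D(P_i-P_j)|\le Cr_i^{3/2}\om(r_i)\qquad\text{on }W_i\cap W_j .
\]
By Lemma~\ref{lem:P} and \eqref{eq:smooth}, $|\cH P_i|\le Cr_i^{-1/2}\om(r_i)$ on $W_i\setminus W_i'$. On $W_j$, off the thin space,
\[
f:=\cH u=\sum_i\big[\chi_i\cH P_i+(P_i-P_j)\cH\chi_i-2\D\chi_i\cdot\D(P_i-P_j)\big].
\]
Also $|\D P_j|\simeq r_j^{1/2}$ on $W_j$. It follows that
\begin{equation}\label{eq:bounds}
|f|\le C\om(\rho)\rho^{-1/2},\qquad|u|\le C\rho^{3/2},\qquad|\D u|\simeq\rho^{1/2},\qquad|\pa_tu|\le C\rho^{-1/2}.
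\end{equation}
For $z\in\Gamma$, the same estimates give $u\ge cr^{3/2}$ on a fixed fraction of $Q_r(z)$. So all points of $\Gamma$ are regular.

\medskip\noindent\emph{Step 2: almost minimality.}
By \eqref{eq:smooth}, each $\tQ'_r(z)$ with $z\in\Gamma$ contains a thin cylinder of comparable radius that misses $\Gamma$. Thus $\Gamma$ is porous in the thin space. By the usual iteration, the set $\{\rho<\lambda r\}$ occupies at most a fraction $C\lambda^\gamma$ of $\tQ'_r(z)$, for some $\gamma>0$. Since $\rho\ge|x_n|$, it occupies at most a fraction $C\lambda^{1+\gamma}$ of $\tQ_r(z)$. Hence
\begin{equation}\label{eq:porous}
\int_{\tQ_r(z)}\rho^{-1}\le Cr^{n+1}.
\end{equation}
In particular, $u\in W^{1,1}_2$ and $f\in L^2$. Cutting off the set $\{\rho<\lambda\}$ produces an error $O(\lambda^{1/2})$ in the weak formulation. So $\cH u=f+\mu$ weakly, where $\mu=-2\pa_n^+u\ge0$ is concentrated on $\Lambda$, by \eqref{eq:bc}.

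If $\phi$ is admissible in $Q_r(z)$, then $\phi\ge0$ on $\Lambda$. By Poincar\'e's inequality,
\[
-2\langle\cH u,\phi\rangle\le2\int|f\phi|\le\int|\D\phi|^2+Cr^2\int_{Q_r(z)}f^2 .
\]
In view of \eqref{eq:am2}, it suffices to show that $r^2\int_{Q_r(z)}f^2\le C\om(r)^2\int_{Q_r(z)}|\D u|^2$. If $\rho\ge r$ in $Q_r(z)$, this holds pointwise by \eqref{eq:bounds}, because $r\om(\rho)/\rho\le\om(r)$. Otherwise $Q_r(z)\subset\tQ_{3r}(z')$ for some $z'\in\Gamma$. The left side is then at most $C\om(r)^2r^{n+3}$ by \eqref{eq:porous}, while $\int_{Q_r(z)}|\D u|^2\ge c\int_{Q_r(z)}|x_n|\ge cr^{n+3}$.
\end{proof}

\section{Examples}

In this appendix $n\ge3$, and all functions are independent of time.

\begin{example}[The Dini condition is necessary]\label{ex:nondini}
Suppose that \eqref{eq:dini} fails. Put
\[
\Phi(r)=\int_r^1\frac{\om(\varrho)}\varrho\,d\varrho,\qquad g(y)=y_1\sin\Phi(|y_1|).
\]
For $|y_1|\le r$ we have $|g-y_1\sin\Phi(r)|\le|y_1|\,\om(r)\log(r/|y_1|)\le r\om(r)$. Since $0\le\om'\le\om/r$, we also have $|D^2g|\le C\om(|y_1|)/|y_1|$ for $y_1\ne0$.

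Use the first bound on balls of radius $r$ whose center has $|y_1|\le2r$, and the second on all other balls. This shows that $g\in Z^\om$. By Lemma~\ref{lem:geom}(ii) and Theorem~\ref{thm:conv}, the graph of $g$ is a regular free boundary near $0$; the construction can be carried out with $\chi_i$ and $\si_i$ independent of $t$. The graph has no tangent plane at $0$, because $\Phi(0+)=\infty$.
\end{example}

Next we recall the additional hypothesis of \cite{JP24}, for a time-independent function $U$ on $\R^n$. For $z_0\in Q_1'$ put $\tau=t_0-t$ and $G=(4\pi\tau)^{-n/2}e^{-|x-x_0|^2/4\tau}$. It is required that $U$ be bounded and that $\int\tau|\D U|^2G\,dx\,dt$ be bounded uniformly in $z_0$. Moreover, on each slab $\Sigma=\{\varrho^2\le\tau<r^2\}$ with $0\le\varrho<r<1$, every competitor $w$ that is nonnegative on the thin space must satisfy
\begin{multline}\label{eq:weighted}
\int_\Sigma\big[(1-r^\alpha)\tau|\D U|^2-(x-x_0)\cdot\D U\,(U-w)\big]G\\
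\le\int_\Sigma\big[(1+r^\alpha)\tau|\D w|^2+r^\alpha(U-w)^2\big]G+\|U\|^2e^{-1/r}.
\end{multline}
Here $\|U\|$ is a norm that dominates $\|U\|_{L^\infty}$.

\begin{example}[The exponent $\alpha/2$ is optimal under the weighted hypothesis]\label{ex:sharp}
For $0<\alpha<1$ there is a function with the properties in Theorem~\ref{thm:opt}(i).
\end{example}

\begin{proof}
Put $\beta=\alpha/2$ and $r_k=4^{-k}$. Let $\psi\ge0$ be smooth, even, not identically zero, and supported in the two balls $B_{1/20}(-e_{n-1}\pm e_n/4)$. Set
\[
\Psi(x)=\sum_{k\in\mathbb Z}r_k^\beta\psi(x/r_k)\in C^{0,\beta},\qquad A=1+\delta\Psi .
\]
Let $u_b$ minimize $\int_{B_1}A|\D u|^2$ among the functions that are nonnegative on $B_1'$ and equal $h(\cdot-be_{n-1})$ on $\pa B_1$. It is even, and depends continuously on $b$ in the uniform norm, by the comparison principle. Testing the two variational inequalities shows that it is within $C\delta$ of $h(\cdot-be_{n-1})$ in $W^{1,2}$. For $\phi$ admissible in $B_r(x_0)$,
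\[
-2\int\D u_b\cdot\D\phi\le2\int\Big(\frac A{A(x_0)}-1\Big)\D u_b\cdot\D\phi\le\int|\D\phi|^2+C\delta^2r^\alpha\int_{B_r(x_0)}|\D u_b|^2 .
\]
So $u_b$ is an almost minimizer with gauge $C\delta^2r^\alpha$.

\medskip\noindent\emph{Step 1: placing the free boundary through $0$.}
Choose small constants $\delta\ll b_0\ll\e$, and let $|b|\le b_0$. Then $s$ is an $\e$-model in $Q_{1/2}(z)$ for all $z\in Q'_{1/4}$. By \eqref{eq:rate2}, for $x\in\Gamma(u_b)\cap B_{1/4}$ and $r\le1/2$,
\begin{equation}\label{eq:exp}
\|u_b-h_x\|_{x,r}\le C\e r^{3/2+\beta},\qquad|c_x-1|+|e_x-e_{n-1}|\le C\e .
\end{equation}
With Lemma~\ref{lem:holder}, this gives $u_b(x+le_{n-1})\ge l^{3/2}/2$ for $0<l\le1/5$.

By Lemma~\ref{lem:loc}, $u_b(-e_{n-1}/10)=0$ and $u_{-b_0}(0)>0=u_{b_0}(0)$. If $u_b(0)>0$, the segment from $-e_{n-1}/10$ to $0$ contains a free boundary point. Therefore $u_b(le_{n-1})\ge l^{3/2}/2$ for $0<l\le1/10$. Let $b$ be the supremum of the values in $[-b_0,b_0]$ with $u_b(0)>0$, and put $u=u_b$. Then $u(0)=0$, and the lower bound persists. So $0\in\Gamma(u)$.

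We have $-\Delta u=f+\mu$, where $\mu\ge0$ is a measure on $\Lambda(u)$ and $f=\D\log A\cdot\D u$. By \eqref{eq:exp} at $0$ and Lemma~\ref{lem:loc}, $u$ vanishes on the thin part of a cone slightly larger than $K=\{s<-|x|/2,\ |x|<1/8\}$. Schauder estimates on each side give $|\D u-\D h|\le C\e|x|^{1/2}$ in $K$. Hence
\begin{equation}\label{eq:cone}
|\D u|\simeq|x|^{1/2}\ \text{ in }K,\qquad\mu\simeq|x|^{1/2}\ \text{ on }K',\qquad|f|\le C\delta|x|^{\beta-1/2}\ \text{ in }B_{1/8}.
\end{equation}

\medskip\noindent\emph{Step 2: no better exponent.}
Near $0$ the free boundary is a $C^{1,\beta}$ graph, with normal $e_x$ at $x$. Suppose that it is $C^{1,\gamma}$ with $\beta<\gamma\le1$. Put $w_k(x)=r_k^{-3/2-\beta}(u-h_0)(r_kx)$. By \eqref{eq:exp} and \eqref{eq:energy}, a subsequence converges to some $w$, weakly in $W^{1,2}_{\rm loc}(\R^n)$. The limit vanishes on the slit $\Lambda(h_0)$, and off the slit it solves
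\[
-\Delta w=\delta\,\D\Psi\cdot\D h_0 .
\]

Let $\bar x$ be a point on the edge of the slit, and take $x_k\in\Gamma(u)$ with $x_k/r_k\to\bar x$. By our assumption, $|e_{x_k}-e_0|=O(r_k^\gamma)$ and $x_k\cdot e_0=O(r_k^{1+\gamma})$. So $h_{x_k}=\lambda_kh_0+O(r_k^{3/2+\gamma})$ on $B_{r_k}(x_k)$, where $\lambda_k=c_{x_k}/c_0$. Comparing \eqref{eq:exp} at $x_k$ and at $0$ gives $|\lambda_k-1|\le Cr_k^\beta$. Then \eqref{eq:exp} at $x_k$ yields in the limit
\[
\|w\|_{\bar x,r}\le Cr^{3/2}\qquad\text{for }r\le1,
\]
locally uniformly in $\bar x$.

Use cylindrical coordinates $(y,\rho,\vartheta)$ about the edge, with the slit at $\vartheta=\pm\pi$. Near edge points other than $0$, the function $|w|$ is subharmonic, so $w=O(\rho^{3/2})$ there. The function
\[
W(y,\rho)=\rho^{1/2}\int_{-\pi}^\pi w\cos\tfrac\vartheta2\,d\vartheta
\quad\text{satisfies}\quad
-\Delta_{y,\rho}W=F:=\delta\rho^{1/2}\int_{-\pi}^\pi\D\Psi\cdot\D h_0\,\cos\tfrac\vartheta2\,d\vartheta
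\]
in $\{\rho>0\}$. The support of $F$ lies inside the disjoint balls $r_kD$, where $D$ has center $(0,1)$ and radius $1/4$. Since $W=O(\rho^2)$ near $\{\rho=0,\ y\ne0\}$, unique continuation gives $W=0$ outside these balls and near their boundaries. Hence $\int_DF=0$.

On the other hand, $\rho^{-1/2}\cos(\vartheta/2)$ and $h_0=c_0\rho^{3/2}\cos(3\vartheta/2)$ are harmonic off the slit. Integrating by parts,
\[
\int_DF=-\delta\int\psi\,\D h_0\cdot\D\big(\rho^{-1/2}\cos\tfrac\vartheta2\big)\,dx=\tfrac34\delta c_0\int\psi\,\rho^{-1}\cos2\vartheta\,dx>0,
\]
because $\pi-|\vartheta|<\pi/4$ on $\supp\psi$. This is a contradiction.

\medskip\noindent\emph{Step 3: the weighted inequality.}
Let $V=\chi u$, where $\chi$ is a radial cutoff that equals $1$ on $B_{1/10}$ and is supported in $B_{1/8}$. Then $-\Delta V=f_0+\chi\mu+f_1$. Here $f_0=f1_{B_{1/10}}$, and $f_1\in L^2$ is supported in $\{1/10\le|x|\le1/8\}$.

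Let $G$ be a Gaussian as above, centered at a thin point $x_0$, at a fixed time $\tau$. Let $V+\phi\ge0$ on the thin space, and put $\phi_0(x)=\phi(x',0)$. Then $\phi_0\ge0$ on $\Lambda(u)\cap B_{1/8}$. The projection of $\supp f_0$ to the thin space lies in $K'\cap B_{1/10}$. For small $\delta$, \eqref{eq:cone} gives $\int|f_0|\,dx_n\le\mu(x')$ there. Since $G(x',x_n)\le G(x',0)$,
\[
-\int f_0\phi_0G-\int\chi\phi_0G\,d\mu\le0 .
\]

We use the Gaussian Hardy inequality
\[
\int_\R\frac{(\phi-\phi_0)^2}{x_n^2}\,e^{-x_n^2/4\tau}\,dx_n\le C\int_\R(\pa_n\phi)^2e^{-x_n^2/4\tau}\,dx_n .
\]
It holds on each half-line: use Hardy's inequality for $|x_n|<\sqrt\tau$, and the Gaussian Poincar\'e inequality for the odd extension elsewhere. We obtain
\[
-2\int\D V\cdot\D(\phi G)\le\int|\D\phi|^2G+C\int f_0^2x_n^2G+2\int|f_1\phi|G .
\]
On a vertical line that meets the $k$-th piece of $\supp f_0$, we have $|x_n|\ge r_k/5$ on that piece. By \eqref{eq:cone},
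\begin{align*}
\int f_0^2x_n^2e^{-x_n^2/4\tau}dx_n&\le Cr_k^{2+\alpha}e^{-r_k^2/100\tau}\le C\tau^{\beta}r_k^2e^{-r_k^2/400\tau}\\
&\le C\tau^\beta\int_{|x_n|<r_k/10}|\D V|^2e^{-x_n^2/4\tau}dx_n .
\end{align*}
Suppose that $|x_0|<\lambda$ and $\tau\le\lambda^2r^2$, with $\lambda$ small and $r<1$. Then $G\le Ce^{-c/(\lambda r)^2}$ on $\supp f_1$. Multiplying by $\tau$ and using Young's inequality for the $f_1$ term, we get
\[
-2\tau\int\D V\cdot\D(\phi G)\le\int\big[\tau|\D\phi|^2+r^\alpha\tau|\D V|^2+r^\alpha\phi^2\big]G+\|V\|_{L^\infty}^2e^{-1/r}.
\]

Put $U(x)=V(\lambda x)$. Rescale this inequality, integrate it in time, and use $(x-x_0)G=-2\tau\D G$. This gives \eqref{eq:weighted} with $w=U+\phi$. The weighted energy of $U$ is uniformly bounded by \eqref{eq:cacc}, and $U$ satisfies \eqref{eq:am} in $Q_1$ with gauge $r^\alpha$. Finally, by \eqref{eq:exp} and \eqref{eq:energy},
\[
\|u-h_0\|_r+r\|\D(u-h_0)\|_r\le Cr^{3/2+\beta}.
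\]
So the Gaussian frequency of $U$ at $0$ tends to that of $h_0$, which is $3/2$.
\end{proof}

\begin{example}[Evenness is necessary]\label{ex:odd}
Let $0<\alpha<1$, and let $r_k\ll4^{-k}$, $k\ge2$, decrease rapidly. Put $x^k=2^{-k}e_1-2r_ke_{n-1}$ and $D_k=B_{r_k}(x^k)$. Let $\chi_k$ be a radial cutoff in $D_k$ that equals $1$ on the concentric half ball. Let $\psi_k\ge0$ be a bump of height $r_k^{3/2}$ supported in that half ball. Set
\[
u=x_1x_n+\Big(1-\sum\chi_k\Big)h+\sum\psi_k .
\]
Then $r^{-3/2}u(rx)\to h$. The set $\{u>0\}\cap B_1'$ has infinitely many components accumulating at $0$, so $\Gamma(u)$ is not a graph near $0$.

We have $-\Delta u=\mu+\sum f_k$, where $\mu\ge0$ is supported on $\Lambda(u)$ and $|f_k|\le Cr_k^{-1/2}1_{D_k}$. Also $|\D u|\ge2^{-k-1}$ in $D_k$. For $\phi\in W^{1,2}_0(B_r(x_0))$, the Poincar\'e and Hardy inequalities give
\[
\|\phi\|_{L^2(D_k)}\le C\min\{r,r_k\}\|\D\phi\|_{L^2}\le Cr^{\alpha/2}r_k^{1-\alpha/2}\|\D\phi\|_{L^2}.
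\]
Hence
\[
\sum_k\int|f_k\phi|\le\Big(C\sum_k2^kr_k^{(1-\alpha)/2}\Big)\,r^{\alpha/2}\|\D u\|_{L^2(B_r(x_0))}\|\D\phi\|_{L^2}.
\]
The factor in parentheses is at most $1$ if the $r_k$ are small enough. Then \eqref{eq:am2} holds with $\eta(r)=r^\alpha$.
\end{example}

\end{document}
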